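\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\tL}{\widetilde{\Lambda}}

\title[Gaussian marginals of isospectral matrices]{A short proof of
  Gaussian approximation for random matrices with prescribed
  eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The main theorem of a paper of E.\ and M.\ Meckes bounds the
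  distance to a Gaussian vector of a family of linear functionals of a
  uniformly random real symmetric or complex Hermitian matrix with
  given eigenvalues.  We give a short, self-contained proof, for both
  fields at once, using only integration by parts and the
  Cauchy--Schwarz inequality.  The original statement needs a
  correction: we show that it is false when a certain product of
  stable ranks is much larger than the size $n$ of the matrix.  Our
  bound implies the original one, constants included, whenever that
  product is at most $2n$, and its dependence on the stable ranks is
  optimal throughout their range.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a real diagonal $n \times n$ matrix $\Lambda$, and let $U$ be a
Haar-distributed orthogonal or unitary matrix.  Then
$A = U \Lambda U^*$ is uniformly distributed among the real symmetric
or complex Hermitian matrices with the same spectrum as $\Lambda$.
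Meckes and Meckes \cite{MM} discovered that for large $n$ the marginals
$(\tr AB_1, \dots, \tr AB_d)$ are close to Gaussian for almost any
choice of spectrum.  Their main theorem (Theorem 1 of \cite{MM} in the
real case, Theorem 2 in the complex case) is an explicit bound on the
error, with applications to quantum states, submatrices, and the
Schur--Horn theorem.

The purpose of this paper is to give a simpler proof.  The theorem
cannot be proved exactly as it is stated, because it is false for
matrices of large stable rank.  We prove a bound which holds in all
cases, and which implies the stated one in a range of stable ranks
that cannot be enlarged by more than a constant factor.  The same
bound contains the sharper estimate for $\Lambda$ of rank one which is
proved separately in \cite{MM}.

The argument in \cite{MM}, the only one we know of, constructs a
family of exchangeable pairs, expands them to second order using
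formulas for the mixed fourth moments of Haar measure, and applies an
abstract theorem of Chatterjee and Meckes \cite{ChMe}.  This reduces
the problem to estimating the fluctuations of the Gram matrix $\Gamma$
of the commutators $[A,B_i]$, which is done with the spectral gap of
the unitary or special orthogonal group.  None of these tools is used
here.  One integration by parts leads to $\Gamma$.  A second one bounds
the fluctuations of $\Gamma$ by those of a linear function of $A^2$,
whose variance is known from symmetry, plus a term for which a crude
estimate is enough.

Several of the ideas come from earlier work.  That Laplace
eigenfunctions are nearly Gaussian when the Gram matrix of their
gradients is nearly constant is due to E.\ Meckes
\cite{EM-eigen,EM-multi}; the Laplacian of a compact group is also
combined with Stein's method in \cite{Fulman,DoSt}.  We express this
principle through a Stein kernel, as in \cite{Stein,NPR,LNP}, and
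include the standard proof.  Writing such a Gram matrix as a shifted
Laplacian of a product of eigenfunctions, and then using the symmetry
of the Laplacian, is a device from the proof of the fourth moment
theorem by Azmoodeh, Campese, and Poly \cite{ACP}, which builds on
work of Ledoux \cite{Ledoux}.  They continue with an assumption on the
spectrum of the generator.  The new point here is the identity
\eqref{E:DT} below, which makes spectral information unnecessary.

The results are stated in the next two subsections and proved in
Sections \ref{S:main} and \ref{S:lower}.  References to \cite{MM} are
to its arXiv version.

\subsection{Main results}

Put $\beta = 1$ and $\F = \R$ in the orthogonal case, and $\beta = 2$
and $\F = \C$ in the unitary case.  Let $\cH$ be the real vector space
of traceless self-adjoint $n \times n$ matrices over $\F$, with the
inner product $\tr BC$.  Its dimension is
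\[
  N = \tfrac12 (n-1)(\beta n + 2).
\]
We write $\widetilde{M} = M - \frac1n (\tr M) I_n$.  The
Hilbert--Schmidt, operator, and Schatten $4$-norms are
$\norm{M}_{HS}$, $\norm{M}_{op}$, and $\norm{M}_4$, so that
$\norm{M}_4^2 = \norm{M^2}_{HS}$ for self-adjoint $M$.  The stable
rank of $M \neq 0$ is
$\sr(M) = \norm{M}_{HS}^2 / \norm{M}_{op}^2 \in [1,n]$.

Throughout, $g$ is a standard Gaussian vector in $\R^d$.  The
Wasserstein distance $W_1(X,g)$ is the supremum of
$\abs{\E f(X) - \E f(g)}$ over $1$-Lipschitz $f$, and the total
variation distance $d_{TV}(X,g)$ is the supremum of the same quantity
over measurable $f$ with values in $[0,1]$.

\begin{thm}
  \label{T:main}
  Let $A = U \Lambda U^*$ be as above, with $\tL \neq 0$.  Given
  orthonormal $B_1, \dots, B_d \in \cH$, put
  \[
    X = \frac{\sqrt{N}}{\norm{\tL}_{HS}} (\tr AB_1, \dots, \tr AB_d)
    \qquad \text{and} \qquad
    \delta = \frac{\norm{\tL}_4^2}{\norm{\tL}_{HS}^2}
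    \Biggl\lVert \sum_{i=1}^d B_i^2 \Biggr\rVert_{HS}.
  \]
  Then $W_1(X,g) \le 7 \delta / \beta$.  When $d = 1$, in addition
  $d_{TV}(X,g) \le 14 \delta / \beta$.
\end{thm}

To compare this with \cite{MM}, set
\[
  \rho_i = \sr(\tL) \sr(B_i), \qquad
  c_n = \begin{cases}
    8\sqrt{2}\, \sqrt{n-1}\,(n+2)/n & \text{if } \beta = 1, \\
    8 \sqrt{n} & \text{if } \beta = 2.
  \end{cases}
\]
Theorems 1 and 2 of \cite{MM} assert, for the same vector $X$, that
\begin{equation}
  \label{E:MM}
  W_1(X,g) \le c_n \sum_{i=1}^d \frac{1}{\rho_i},
  \qquad \text{and} \qquad
  d_{TV}(X,g) \le \frac{2 c_n}{\rho_1} \quad \text{when } d = 1.
\end{equation}

\begin{cor}
  \label{T:ranks}
  In the setting of Theorem \ref{T:main},
  \begin{equation}
    \label{E:ranks}
    W_1(X,g) \le \frac{7}{\beta} \sum_{i=1}^d \frac{1}{\sqrt{\rho_i}},
    \qquad \text{and} \qquad
    d_{TV}(X,g) \le \frac{14}{\beta \sqrt{\rho_1}} \quad \text{when } d = 1.
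  \end{equation}
  Consequently:
  \begin{enumerate}
  \item The bounds \eqref{E:MM} hold as stated if $\rho_i \le 2n$ for
    every $i$.
  \item They hold with no restriction if $\sr(B_i)$ is replaced by
    $\sqrt{\sr(B_i)}$ in the definition of $\rho_i$.
  \end{enumerate}
\end{cor}

Part (1) covers every $\Lambda$ when the $B_i$ have stable rank at most
$2$.  Part (2) contains the version of \eqref{E:MM} with $\sr(B_i)$
replaced by $1$, which is the one applied to entries and submatrices
in \cite{MM}.

For $\Lambda$ of rank one and $\beta = 2$, the inequality
$\delta \le \sum_i \norm{B_i}_4^2$ turns Theorem \ref{T:main} into
Theorem 4 of \cite{MM}, with the explicit constant $7/2$.  A bound
covering both that result and general $\Lambda$ was anticipated in
\cite{MM}, where the route suggested is to integrate polynomials of
degree $8$ by the Weingarten calculus.

\subsection{Optimality and the need for a correction}

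The following example shows quickly that \eqref{E:MM} cannot hold in
general.  Let $\beta = 2$ and $n = 2^k$, and let $\Lambda$ have $n/2$
eigenvalues equal to each of $\pm 1$.  For the $B_i$ take the $n^2-1$
tensor products of $k$ Pauli or identity matrices, other than $I_n$,
divided by $\sqrt{n}$.  Then $\rho_i = n^2$, so \eqref{E:MM} would give
$W_1(X,g) < 8 \sqrt{n}$.  These $B_i$ form an orthonormal basis of
$\cH$, which identifies $X$ with $\sqrt{N/n}\, A$ and $g$ with a
traceless GUE matrix.  The function $f(M) = n^{-1/2} \tr \abs{M}$ is
$1$-Lipschitz and $f(X) = \sqrt{n^2-1}$, while Wigner's semicircle law
gives $\E f(g) = (\frac{8}{3\pi} + o(1)) n$.  Hence
$W_1(X,g) \ge n/7$ for large $n$.

The next theorem locates the failure, for both fields and both
distances.  Let $\Pi_r = I_r \oplus 0_{n-r}$.

\begin{thm}
  \label{T:lower}
  There is an absolute constant $c > 0$ with the following property.
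  For integers $1 \le r, s \le n/3$, take $d = 1$, $\Lambda = \Pi_r$,
  and $B_1 = \widetilde{\Pi}_s / \norm{\widetilde{\Pi}_s}_{HS}$ in
  Theorem \ref{T:main}.  Then $r \le \sr(\tL) \le \frac32 r$,
  $s \le \sr(B_1) \le \frac32 s$, and
  \[
    \min \bigl\{ W_1(X,g), \, d_{TV}(X,g) \bigr\}
    \ge \frac{c}{\sqrt{rs}} \ge \frac{c}{\sqrt{\rho_1}}.
  \]
\end{thm}

Thus, for $d = 1$, \eqref{E:ranks} is optimal up to an absolute
constant for every order of magnitude of the two stable ranks.  Since
$c_n = O(\sqrt{n})$, both bounds in \eqref{E:MM} fail in these
examples as soon as $\rho_1 / n$ exceeds an absolute constant.

The error in \cite{MM} is in the Lipschitz estimate near the end of the
proof of Theorem 2.  There $\norm{[A,B]}_{HS}$ is in effect bounded by
$2 \norm{\Lambda}_{op} \norm{B}_{op}$, although one of these two norms
has to be a Hilbert--Schmidt norm.  Using
$2 \norm{\Lambda}_{op} \norm{B}_{HS}$ repairs the argument, at the cost
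of replacing $\sum_i 1/\sr(B_i)$ by $(d \sum_i 1/\sr(B_i))^{1/2}$.  By
the Cauchy--Schwarz inequality, that repaired statement also follows
from part (2) of Corollary \ref{T:ranks}.

\section{Proofs of the main results}
\label{S:main}

We begin with two standard lemmas.  The first is the bound on normal
approximation in terms of a Stein kernel (cf.\ \cite{Stein,NPR,LNP}).

\begin{lemma}
  \label{T:kernel}
  Let $X$ be a bounded random vector in $\R^d$ and $\tau$ a bounded
  random symmetric $d \times d$ matrix such that
  \begin{equation}
    \label{E:kernel}
    \E [X \varphi(X)] = \E [\tau \nabla \varphi(X)]
    \quad \text{for all smooth } \varphi : \R^d \to \R.
  \end{equation}
  Then $W_1(X,g) \le \E \norm{\tau - I_d}_{HS}$, and
  $d_{TV}(X,g) \le 2 \E \abs{\tau - 1}$ when $d = 1$.
\end{lemma}

\begin{proof}
  Let $f$ be $1$-Lipschitz.  After mollifying, we may assume that $f$
  is smooth with bounded second derivatives.  Take $g$ independent of
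  $(X,\tau)$, and let $Z = X \cos\theta + g \sin\theta$.  By
  \eqref{E:kernel} and then Gaussian integration by parts,
  \[
    \sin\theta \, \E \inprod{X}{\nabla f(Z)}
    = \sin\theta \cos\theta \, \E \tr \bigl(\tau \nabla^2 f(Z)\bigr)
    = \cos\theta \, \E \inprod{\tau g}{\nabla f(Z)}.
  \]
  Hence
  $\frac{d}{d\theta} \E f(Z) = \cos\theta \, \E \inprod{(I_d - \tau)
    g}{\nabla f(Z)}$, which on $[0,\pi/2]$ has absolute value at most
  $\cos\theta \, \E \norm{\tau - I_d}_{HS}$.  Integrating over that
  interval gives the first bound.

  For the second it suffices to consider smooth $f : \R \to [0,1]$.
  Put $h = f - \E f(g)$ and
  \[
    \varphi(x) = e^{x^2/2} \int_{-\infty}^x h(y) e^{-y^2/2} \, dy
    = - e^{x^2/2} \int_x^\infty h(y) e^{-y^2/2} \, dy.
  \]
  Then $\varphi' = x \varphi + h$ and
  $\abs{x \varphi(x)} \le e^{x^2/2} \int_{\abs{x}}^\infty y e^{-y^2/2}
  \, dy = 1$, so $\abs{\varphi'} \le 2$.  Finally, \eqref{E:kernel}
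  gives $\E h(X) = \E [(1 - \tau) \varphi'(X)]$.
\end{proof}

The second lemma is an instance of Schur's orthogonality relations.

\begin{lemma}
  \label{T:Schur}
  For $L, L', M, M' \in \cH$, we have $\E\, ULU^* = 0$ and
  \[
    \E \bigl[ \tr(ULU^* M) \tr (UL'U^* M') \bigr]
    = \tfrac{1}{N} \tr(LL') \tr(MM').
  \]
\end{lemma}

\begin{proof}
  The matrix $\E\, ULU^*$ is traceless and commutes with the whole
  group, so it is zero.  The left-hand side above is a
  conjugation-invariant bilinear form in $(M,M')$.  To evaluate it we
  may take $M$ diagonal and then, by averaging over conjugations by
  diagonal sign matrices, replace $M'$ by its diagonal part.
  Invariance under permutations and $\tr M = 0$ now show that the form
  is a constant multiple of $\tr MM'$.  Summing over $M = M'$ in an
  orthonormal basis of $\cH$ identifies the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
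  Replacing $\Lambda$ by $\sqrt{N}\, \tL / \norm{\tL}_{HS}$ changes
  neither $X$ nor $\delta$, so assume that $\tr \Lambda = 0$ and
  $\tr \Lambda^2 = N$.  Then $X_i = \tr AB_i$, and $\E XX^t = I_d$ by
  Lemma \ref{T:Schur}.  With $S = \sum_i B_i^2$, we have
  \begin{equation}
    \label{E:delta}
    \norm{A^2}_{HS} \norm{S}_{HS} = N \delta
    \qquad \text{and} \qquad d \le n \delta,
  \end{equation}
  the latter because
  $Nd = (\tr A^2)(\tr S) \le n \norm{A^2}_{HS} \norm{S}_{HS}$.

  \medskip

  \emph{Step 1: the Stein kernel.}  Let $E_{ab}$ denote the matrix
  units, and let $K$ run over the usual orthonormal basis of the
  skew-adjoint matrices over $\F$.  It consists of
  $(E_{ab} - E_{ba})/\sqrt2$ for $a < b$ and, if $\beta = 2$, also of
  $\mathrm{i}(E_{ab} + E_{ba})/\sqrt2$ for $a < b$ and
  $\mathrm{i} E_{aa}$.  For any matrix $M$, the real basis elements
  contribute $\frac12 (M^t - (\tr M) I_n)$ to $\sum_K KMK$, and the
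  imaginary ones contribute $-\frac12 (M^t + (\tr M) I_n)$.  This gives
  the familiar formula
  \begin{equation}
    \label{E:KMK}
    \sum_K KMK = \bigl(1 - \tfrac{\beta}{2}\bigr) M^t
    - \tfrac{\beta}{2} (\tr M) I_n.
  \end{equation}
  The transpose appears only when $\beta = 1$, in which case $A$ and
  the $B_i$ are symmetric.

  For a smooth function $f$ of $A$, let
  $\partial_K f(A) = \frac{d}{dt} f(e^{tK} A e^{-tK}) \big|_{t=0}$, and
  let $\Delta = \sum_K \partial_K^2$.  Invariance of Haar measure gives
  $\E\, \partial_K f = 0$, so by the product rule
  \begin{equation}
    \label{E:parts}
    \E [f \Delta h] = - \sum_K \E [\partial_K f \, \partial_K h]
    = \E [h \Delta f].
  \end{equation}
  We have $\partial_K A = [K,A]$ and, by \eqref{E:KMK},
  \begin{equation}
    \label{E:eigen}
    \Delta A = \sum_K (K^2 A - 2KAK + AK^2) = - \beta n A.
  \end{equation}
  Since $\partial_K X_i = \tr (K [A,B_i])$ and $[A,B_i]$ is
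  skew-adjoint, Parseval's identity gives
  \[
    \Gamma_{ij} := \sum_K \partial_K X_i \, \partial_K X_j
    = \tr \bigl( [A,B_i] [A,B_j]^* \bigr).
  \]
  Taking $f = \varphi(X)$ and $h = X_i$ in \eqref{E:parts} shows that
  \eqref{E:kernel} holds with the positive semidefinite matrix
  $\tau = \Gamma / (\beta n)$.  The choice of linear $\varphi$ gives
  $\E \tau = \E XX^t = I_d$.

  \medskip

  \emph{Step 2: a second integration by parts.}  Define real
  $d \times d$ matrices $P$, $T$, $Q$ by
  \[
    P_{ij} = \tfrac12 \tr \bigl( A^2 (B_i B_j + B_j B_i) \bigr), \qquad
    T_{ij} = \tr (A B_i A B_j), \qquad Q_{ij} = X_i X_j.
  \]
  Expanding the commutators gives $\Gamma = 2P - 2T$.  Let
  $D = \frac12 \Delta + \beta n$.  By \eqref{E:eigen} and the product
  rule, every bilinear form $b$ on $\cH$ satisfies
  \[
    D \bigl( b(A,A) \bigr) = \sum_K b \bigl( [K,A], [K,A] \bigr).
  \]
  In particular $DQ = \Gamma$.  Likewise, writing $B = B_i$ and
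  $C = B_j$, and using \eqref{E:KMK} and $\tr B = \tr C = 0$,
  \begin{align*}
    D T_{ij}
    &= \sum_K \tr \bigl( KABK \, AC + KBAK \, CA
      - KABAK \, C - KBK \, ACA \bigr) \\
    &= \bigl(1 - \tfrac{\beta}{2}\bigr)
      \tr \bigl( BAAC + ABCA - ABAC - BACA \bigr)
      - \beta \tr(AB) \tr(AC).
  \end{align*}
  That is,
  \begin{equation}
    \label{E:DT}
    DT = \bigl(1 - \tfrac{\beta}{2}\bigr) \Gamma - \beta Q.
  \end{equation}

  For random matrices write $\cov(F,G) = \sum_{i,j} \cov(F_{ij},G_{ij})$
  and $\sigma(F) = \cov(F,F)^{1/2}$.  By \eqref{E:parts} and
  $\E \Delta f = 0$, we have
  $\cov(\Gamma,T) = \cov(DQ,T) = \cov(Q,DT)$.  Therefore
  \begin{align*}
    \sigma(\Gamma)^2
    &= 2 \cov(\Gamma,P) - 2 \cov(\Gamma,T) \\
    &= 2 \cov(\Gamma,P) - (2 - \beta) \cov(\Gamma,Q)
      + 2 \beta \sigma(Q)^2.
  \end{align*}
  If $\sigma(\Gamma) > 2 \sigma(Q)$, then the last term is at most
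  $\beta \sigma(\Gamma) \sigma(Q)$.  Applying the Cauchy--Schwarz
  inequality to the other two terms and dividing by $\sigma(\Gamma)$
  gives
  \begin{equation}
    \label{E:key}
    \sigma(\Gamma) \le 2 \sigma(P) + 2 \sigma(Q).
  \end{equation}
  If $\sigma(\Gamma) \le 2 \sigma(Q)$, then \eqref{E:key} is trivial.

  \medskip

  \emph{Step 3: the two remaining terms.}  Each $P_{ij}$ is a linear
  functional of $A^2 = U \Lambda^2 U^*$.  Passing to the traceless
  parts of $\Lambda^2$ and $B_iB_j + B_jB_i$ changes $P_{ij}$ by a
  constant and does not increase Hilbert--Schmidt norms.  So by Lemma
  \ref{T:Schur} and \eqref{E:delta},
  \[
    \sigma(P)^2
    \le \frac{\norm{\Lambda^2}_{HS}^2}{N} \sum_{i,j} \norm{B_i B_j}_{HS}^2
    = \frac{\norm{\Lambda^2}_{HS}^2 \norm{S}_{HS}^2}{N} = N \delta^2.
  \]
  Next,
  $\tr \Gamma \le 4 \sum_i \norm{AB_i}_{HS}^2 = 4 \tr (A^2 S) \le 4 N
  \delta$.  Take the $i$th coordinate of \eqref{E:kernel} with
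  $\varphi(x) = x_i \norm{x}^2$, and sum over $i$.  Since $\tau$ is
  positive semidefinite and $\E \norm{X}^2 = d \le n \delta$, we get
  \[
    \sigma(Q)^2 \le \E \norm{X}^4
    = \E \bigl[ \norm{X}^2 \tr \tau + 2 \inprod{\tau X}{X} \bigr]
    \le 3 \E \bigl[ \norm{X}^2 \tr \tau \bigr]
    \le \frac{12}{\beta} N \delta^2.
  \]
  Inserting these two bounds in \eqref{E:key} yields
  \begin{equation}
    \label{E:tau}
    \bigl( \E \norm{\tau - I_d}_{HS}^2 \bigr)^{1/2}
    = \frac{\sigma(\Gamma)}{\beta n}
    \le \frac{2 \sqrt{N}}{\beta n} \Bigl( 1 + \sqrt{12/\beta} \Bigr) \delta
    \le \frac{7 \delta}{\beta},
  \end{equation}
  because $\sqrt{N} \le \frac34 n$ if $\beta = 1$ and $\sqrt{N} \le n$
  if $\beta = 2$.  Lemma \ref{T:kernel} gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:ranks}]
  The triangle inequality and
  $\norm{M^2}_{HS} \le \norm{M}_{op} \norm{M}_{HS}$ give
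  $\delta \le \sum_i \rho_i^{-1/2}$, which proves \eqref{E:ranks}.
  Since $(n-1)(n+2)^2 \ge n^3$ for $n \ge 2$, we have
  $c_n \ge \frac{7}{\beta} \sqrt{2n}$ for both values of $\beta$, and
  so
  \[
    \frac{7}{\beta \sqrt{\rho_i}} \le \frac{c_n}{\sqrt{2 n \rho_i}}.
  \]
  The last denominator is at least $\rho_i$ if $\rho_i \le 2n$.  It is
  always at least $\sr(\tL) \sqrt{\sr(B_i)}$, because $\sr(\tL) \le n$.
\end{proof}

\section{Optimality: proof of Theorem \ref{T:lower}}
\label{S:lower}

\begin{proof}[Proof of Theorem \ref{T:lower}]
  Let $p = r/n \le 1/3$.  The eigenvalues of $\widetilde{\Pi}_r$ are
  $1-p$ and $-p$, with multiplicities $r$ and $n-r$, so
  \begin{equation}
    \label{E:projection}
    \sr(\widetilde{\Pi}_r) = \frac{r}{1-p} \in \Bigl[ r, \frac{3r}{2} \Bigr],
    \qquad
    \frac{\tr \widetilde{\Pi}_r^3}{\norm{\widetilde{\Pi}_r}_{HS}^3}
    = \frac{1 - 2p}{\sqrt{r(1-p)}} \ge \frac{1}{3 \sqrt{r}}.
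  \end{equation}
  The same holds with $s$ in place of $r$.  Put $\eta = (rs)^{-1/2}$,
  so that $\delta \le \eta \le 1$.  We normalize $\Lambda$ as in the
  proof of Theorem \ref{T:main} and keep the notation of that proof.

  We first compute the third moment of $X$.  Taking $\varphi(x) = x^2$
  in \eqref{E:kernel} gives $\E [X \Gamma] = \frac{\beta n}{2} \E X^3$.
  Since $DX = \frac{\beta n}{2} X$, \eqref{E:parts} and \eqref{E:DT}
  give
  \[
    \E [XT] = \frac{2}{\beta n} \E [X \, DT]
    = \Bigl( 1 - \frac{\beta}{2} - \frac{2}{n} \Bigr) \E X^3.
  \]
  By Lemma \ref{T:Schur} and $P = \frac12 \Gamma + T$, it follows that
  \[
    \frac{\tr \Lambda^3 \, \tr B_1^3}{N} = \E [XP]
    = \frac{(n-2)(\beta n + 4)}{4n} \, \E X^3.
  \]
  The left-hand side is at least $\sqrt{N} \eta / 9$ by
  \eqref{E:projection}.  The coefficient of $\E X^3$ is positive and at
  most $n/2 \le \sqrt{N}$.  Thus $\E X^3 \ge \eta / 9$, and
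  \[
    \E [(\tau - 1) X] = \tfrac12 \E X^3 \ge \eta / 18.
  \]

  It remains to pass to a bounded Lipschitz test function.  By
  \eqref{E:tau}, $(\E (\tau-1)^2)^{1/2} \le 7 \eta$, and hence
  $(\E \tau^2)^{1/2} \le 8$.  The identity $\E X^4 = 3 \E [\tau X^2]$
  and the Cauchy--Schwarz inequality then give $(\E X^4)^{1/2} \le 24$.
  Using $\abs{\sin x - x} \le x^2/2$, we obtain
  \[
    \E [(\tau - 1) \sin tX] \ge \frac{t \eta}{18} - 84 t^2 \eta
    \ge \frac{t \eta}{36}
    \qquad \text{for } 0 \le t \le t_0 := \frac{1}{3024}.
  \]
  For such $t$, \eqref{E:kernel} with $\varphi(x) = \cos tx$ shows that
  \[
    \frac{d}{dt} \Bigl( e^{t^2/2} \, \E \sin tX \Bigr)
    = - t e^{t^2/2} \, \E [(\tau - 1) \sin tX] \le - \frac{t^2 \eta}{36}.
  \]
  Integration gives
  $\abs{\E \sin t_0 X} \ge e^{-t_0^2/2} t_0^3 \eta / 108$, whereas
  $\E \sin t_0 g = 0$.  The function $\frac12 (1 + \sin t_0 x)$ is
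  $1$-Lipschitz and takes values in $[0,1]$, so it yields the lower
  bound for both distances.
\end{proof}

\end{document}
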